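# Sphere theorems for scalar curvature and conjugate radius

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Manifolds are smooth and connected, and $\operatorname{av}$ denotes an average.

Green [G] proved that a closed $n$-manifold with $\operatorname{av}_M\operatorname{scal}\ge n(n-1)$ has conjugate radius $\operatorname{conj}M\le\pi$, with equality only in constant curvature $1$. We study the almost extremal case
$$\operatorname{av}_M\operatorname{scal}\ge n(n-1),\qquad \operatorname{conj}M\ge\pi-\varepsilon. \tag{1}$$

**Previous results.** To my knowledge, the best stability theorem in general dimension is that of Tuschmann and Wiemeler [TW, Theorem 1.3]. It says that $M$ is diffeomorphic to a spherical space form if (1) holds together with all four of
$$\operatorname{Ric}\ge-\lambda_0,\quad |\nabla\operatorname{Ric}|\le\lambda_1,\quad \operatorname{inj}M\ge i_0,\quad \operatorname{vol}M\le C(\pi-\operatorname{conj}M)^{-\beta},$$
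where $\beta<1$ and $\varepsilon$ is small in terms of all these constants. They expected the second and fourth conditions to be removable [TW, Remark 1.9]. They also conjectured the same conclusion when $\operatorname{Ric}\ge n-1$, $|\pi_1M|\le k$ and $\varepsilon=\varepsilon(n,k)$ [TW, Conjecture 4.5].

Richard [R] records the question whether $\operatorname{scal}\ge n(n-1)$ and injectivity radius close to $\pi$ force a closed manifold to be homeomorphic to $S^n$. For $n=3$ he proved that $\operatorname{inj}M>2\pi/3$ forces $M$ to be a lens space of odd order, and left open the exclusion of nontrivial ones. Ge and Li [GL] proved that complete open three-manifolds with $\operatorname{scal}\ge6$ have $\operatorname{conj}\le2\pi/3$. Other extensions of Green's inequality to open manifolds are in [GZ, L].

**New results.** Put $\kappa(x)=\max\{0,-\min_{|v|=1}\operatorname{Ric}_x(v,v)\}$.

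**Theorem A.** *Let $n\ge3$, $p>n/2$, $\Lambda\ge0$ and $0<\theta<\frac{2p-n}{2n(2p-1)}$. There are $\varepsilon_0,C>0$, depending only on these numbers, with the following property. Let $(M^n,g)$ be closed and satisfy (1) with $0<\varepsilon\le\varepsilon_0$. Assume **one** of*
$$\text{(a)}\ \ \operatorname{av}_M\kappa^p\le\Lambda,\qquad\qquad\text{(b)}\ \ |\nabla\operatorname{Ric}|\le\Lambda .$$
*Then $M$ has a smooth metric $g_0$ of constant curvature $1$, invariant under all isometries of $g$, with $|g-g_0|_{g_0}\le C\varepsilon^\theta$ everywhere.*

Thus three of the four auxiliary hypotheses of [TW] are removed. The lower Ricci bound is weakened to an $L^p$ average, which need not be small. Arbitrary collapse is allowed, and the conclusion is quantitative.

**Corollary.** *Let $M^n$ be closed, $n\ge3$.*

1. *If $\operatorname{Ric}\ge n-1$ and $\operatorname{conj}M\ge\pi-\varepsilon(n)$, then $M$ is diffeomorphic to a spherical space form. This proves [TW, Conjecture 4.5], with no bound on $\pi_1$.*
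2. *If moreover $\operatorname{Ric}=(n-1)g$, then $g$ itself has constant curvature.*
3. *If in Theorem A also $\operatorname{inj}M\ge\pi-\varepsilon$, with $\varepsilon$ small, then $M$ is diffeomorphic to $S^n$.*

In dimensions three and four, a pointwise scalar curvature bound needs no auxiliary geometric hypothesis.

**Theorem B.**

1. *A closed three-manifold with $\operatorname{scal}\ge6$ and $\operatorname{inj}>\pi\sqrt{2/3}$ is diffeomorphic to $S^3$.*
2. *A closed orientable four-manifold with $\operatorname{scal}\ge12$ and $\operatorname{conj}>\pi\sqrt{3/5}$ is homeomorphic to $S^4$.*
3. *If $b_1=0$, then $\operatorname{conj}>\pi/\sqrt2$ suffices in part 2. This constant is sharp: the Fubini–Study metric on $\mathbb{CP}^2$ with $\operatorname{scal}=12$ has $\operatorname{conj}=\pi/\sqrt2$.*

This answers the question in [R] in dimension three, and in dimension four for orientable manifolds. I do not know whether Theorem A holds with neither (a) nor (b).

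## 2. An exact form of Green's inequality

From now on $M$ is closed and scaled so that $\operatorname{conj}M>\pi$. We use the Riccati method of E. Hopf and Green.

For $v\in SM$ let $K_v=R(\cdot,v)v$, acting on $v^\perp$. Let $X$ denote covariant differentiation along the geodesic flow. For $0<t\le\pi$ put $U(v,t)=A'(0)A(0)^{-1}$, where $A$ is the normal Jacobi tensor along $\gamma_v$ with $A(-t)=0$ and $A'(-t)=I$. Then $U$ is symmetric, $tU$ is smooth up to $t=0$, and $(X+\partial_t)U+U^2+K_v=0$.

Hence $S=\sin t\,U-\cos t\,I$ satisfies
$$(X+\partial_t)(\sin t\,S)+S^2=\sin^2t\,(I-K_v).$$
Set $V=\frac2\pi\int_0^\pi\sin t\,S\,dt$ and $Q=\frac2\pi\int_0^\pi S^2dt$. Integration and Cauchy–Schwarz give
$$I-K_v=XV+Q,\qquad V^2\le Q. \tag{2}$$
Put $e(x)=\operatorname{av}_{S_xM}\operatorname{tr}Q\ge0$. Since Liouville measure is invariant,
$$\operatorname{av}_Me=n-1-\tfrac1n\operatorname{av}_M\operatorname{scal}. \tag{3}$$

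Let $Z_{abcd}=g_{ac}g_{bd}-g_{ad}g_{bc}-R_{abcd}$, with signs such that $Z=0$ on the unit sphere. We pull all these objects back under local isometries without changing notation.

**Lemma 1.** *Let $N\to M$ be a local isometry.*

(a) *Every compactly supported $4$-tensor $T$ on $N$ satisfies*
$$\Big|\int_N\langle Z,T\rangle\Big|\le C(n)\int_N\big(\sqrt e\,|\nabla T|+e|T|\big).$$

(b) *Every compactly supported section $Y$ of $v^\perp\otimes\Lambda^kTN$ over $SN$, $k\ge0$, satisfies*
$$\int_{SN}\langle K_vY,Y\rangle\le\int_{SN}\big(|Y|^2+|XY|^2\big).$$

*Proof.* (a) Sectional curvatures determine an algebraic curvature tensor. So $\operatorname{av}_v\langle Z(\cdot,v,\cdot,v),Z'(\cdot,v,\cdot,v)\rangle$ is an $O(n)$-invariant inner product on such tensors. Hence there is an $O(n)$-equivariant, and thus parallel, linear map $L$ into curvature tensors with
$$\langle Z,T\rangle=\operatorname{av}_v\langle I-K_v,(LT)(\cdot,v,\cdot,v)\rangle.$$
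Insert (2), integrate $X$ by parts, and use $|V|^2\le\operatorname{tr}Q$ and $|Q|\le\operatorname{tr}Q$.

(b) By (2),
$$\langle(I-K_v)Y,Y\rangle\ge X\langle VY,Y\rangle-2\langle VY,XY\rangle+|VY|^2\ge X\langle VY,Y\rangle-|XY|^2.$$
Integrate over $SN$. ∎

Part (b) is an integrated index inequality. It is also used, with related test fields, in [L].

## 3. Proof of Theorem B

Let $\xi$ be a closed $1$-form on $M$, identified with a vector field. Let $E$ be the trace-free part of the symmetric tensor $\nabla\xi$. Apply Lemma 1(b) to $Y(a)=a\wedge v\wedge\xi$, $a\in v^\perp$. With $\perp$ denoting projection to $v^\perp$,
$$\langle K_vY,Y\rangle=|\xi^\perp|^2\operatorname{Ric}(v,v)-\langle K_v\xi^\perp,\xi^\perp\rangle,$$
$$|Y|^2=(n-2)|\xi^\perp|^2,\qquad |XY|^2=(n-2)|(\nabla_v\xi)^\perp|^2.$$
We average over $v$, using
$$\operatorname{av}(v_av_bv_cv_d)=\frac{\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}}{n(n+2)}. \tag{4}$$
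This gives
$$\int\big((n+1)\operatorname{scal}|\xi|^2-(n+4)\operatorname{Ric}(\xi,\xi)\big)\le\int\big((n-1)(n^2-4)|\xi|^2+n(n-2)|E|^2\big).$$
Bochner's formula reads $\int\operatorname{Ric}(\xi,\xi)=\int\big(\frac{n-1}n(\operatorname{div}\xi)^2-|E|^2\big)$. Therefore
$$\int\big((n+1)\operatorname{scal}-(n-1)(n^2-4)\big)|\xi|^2\le\int\Big(\tfrac{(n+4)(n-1)}n(\operatorname{div}\xi)^2-(4-n)(n+1)|E|^2\Big). \tag{5}$$

**Part 3.** Rescale so that $\operatorname{conj}>\pi$ and $\operatorname{scal}>6$. Let $\omega$ be an $L^2$ harmonic $2$-form on the universal cover. It is closed and coclosed, and $\nabla\omega\in L^2$ because the curvature is bounded. Cutoff functions therefore justify the integrations below.

Use tensor norms, and put $\rho=\operatorname{Ric}_{ab}\omega_{ac}\omega_{bc}$ and $\tau=R_{abcd}\omega_{ab}\omega_{cd}$. Take $Y=\iota_v\omega$. The first Bianchi identity gives $R_{abcd}\omega_{da}\omega_{bc}=\tau/2$. The equation $d\omega=0$ gives $\nabla_a\omega_{bc}\nabla_b\omega_{ac}=\frac12|\nabla\omega|^2$. So (4) and Lemma 1(b) yield
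$$\int\big(\rho+\tfrac32\tau\big)\le\int\big(6|\omega|^2+\tfrac32|\nabla\omega|^2\big).$$
The Weitzenböck formula says $\int\tau=\int(|\nabla\omega|^2+2\rho)$. The gradient terms cancel exactly, leaving $\int4\rho\le6\int|\omega|^2$.

If $\omega$ is self-dual or anti-self-dual, then $4\rho=\operatorname{scal}|\omega|^2$, so $\omega=0$. Both components of a harmonic form are harmonic, so the $L^2$ Betti number $b_2^{(2)}$ vanishes.

Atiyah's theorem [At] states that $\chi(M)=\sum(-1)^jb_j^{(2)}$. Since $b_1=0$,
$$2+b_2(M)=\chi(M)\le b_0^{(2)}+b_4^{(2)}=2/|\pi_1M|,$$
where $1/\infty=0$. Hence $M$ is simply connected with $b_2=0$. It is a homotopy sphere, and so homeomorphic to $S^4$ by Freedman [F].

**Part 2.** Rescale so that $\operatorname{conj}>\pi$ and $\operatorname{scal}>36/5$. For harmonic $\xi$, (5) reads $\int(5\operatorname{scal}-36)|\xi|^2\le0$. So $b_1=0$, and part 3 applies.

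**Part 1.** By Richard's theorem quoted above, the universal cover $\tilde M$ is diffeomorphic to $S^3$. Rescale so that $\operatorname{inj}M>\pi$ and $\operatorname{scal}\ge4$. If $\pi_1M\ne1$, then $\operatorname{diam}\tilde M\ge2\operatorname{inj}M>2\pi$. We show that this is impossible.

Work on $\tilde M$ with normalized volume. For $\xi=dz$, (5) gives
$$\tfrac97\int|\nabla z|^2\le\int\big((\Delta z)^2-\tfrac67|E|^2\big). \tag{6}$$
We deduce a Sobolev inequality by the method of [BV, DEL].

For $0<a<6/7$, the subcritical quotient $(\|\nabla u\|_2^2+a\|u\|_2^2)/\|u\|_{7/2}^2$ has a smooth positive minimizer. Scale it so that $-\Delta u+au=u^{5/2}$. Put $u=z^2$ with $z>0$, and $w=|\nabla z|^2/z$. Then $\Delta z+w=(az-z^4)/2$. Multiplying by $\Delta z+4w$ and integrating gives
$$\tfrac{3a}2\int|\nabla z|^2=\int\big((\Delta z)^2+5w\Delta z+4w^2\big).$$
From $\int\operatorname{div}(w\nabla z)=0$ we get $5\int w\Delta z=\int\big(3w^2-6E(\nabla z,\nabla z)/z\big)$. Also $|E(\nabla z,\nabla z)|\le\sqrt{2/3}\,|E||\nabla z|^2$. Hence
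$$\tfrac{3a}2\int|\nabla z|^2\ge\int\big((\Delta z)^2+7w^2-6\sqrt{2/3}\,|E|w\big)\ge\int\big((\Delta z)^2-\tfrac67|E|^2\big).$$
By (6), $z$ is constant. Letting $a\to6/7$, we obtain $\|u\|_{7/2}^2\le\|u\|_2^2+\frac76\|\nabla u\|_2^2$ for all $u$.

Bakry and Ledoux [BL] proved that an inequality $\|u\|_r^2\le\|u\|_2^2+A\|\nabla u\|_2^2$, with $r>2$ and normalized volume, implies $\operatorname{diam}\le\pi\sqrt{2rA}/(r-2)$. Thus $\operatorname{diam}\tilde M\le\pi\sqrt{98/27}<2\pi$. ∎

## 4. Local covers and a regularity scale

The rest of the paper proves Theorem A. Put $q=2p>n$. In §§4–5, constants depend only on $n$ and $p$.

Let $N_x(r)$ be the open $r$-ball in $T_xM$ with the metric $\exp_x^*g$, and let $N_x=N_x(\pi)$. The distance from $0$ to $y$ in $N_x$ is $|y|$. Write $\bar y=\exp_xy$. The next lemma is a version of an estimate of Xu [X].

**Lemma 2.** *For $y\in N_x$ and $r\le\pi-|y|$, the map $\exp_y$ is a local isometry from $N_{\bar y}(r)$ onto $B(y,r)\subset N_x$, commuting with the projections to $M$. It is injective if $r\le(\pi-|y|)/2$.*

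*Proof.* Only injectivity needs proof. Let $\exp_yv=z$ with $|v|<(\pi-|y|)/2$, so that $|v|+|z|<\pi$. Lift the radial path $z_t$ from $z$ to $0$ through $\exp_y$, starting at $v$.

By the Gauss lemma, $|v_t|+|z_t|$ is nonincreasing. This quantity bounds $|\cdot|$ along the geodesic $s\mapsto\exp_y(sv_t)$, $0\le s\le1$. So these geodesics stay in a compact part of $N_x$, and the lift continues to the end.

The lift ends at the initial vector of a geodesic from $y$ to $0$, and there is only one such geodesic in $N_x$. By uniqueness of lifts, $z$ determines $v$. ∎

Define
$$\sigma(x)=\sup\Big\{r\le1:\ r^{q-n}\int_{N_x(r)}\kappa^p\le1\Big\}>0.$$
If $d(x,x')=s<\sigma(x)$, Lemma 2 embeds $N_{x'}(\sigma(x)-s)$ in $N_x(\sigma(x))$. Hence $\sigma$ is $1$-Lipschitz.

Write the volume of $N_x$ in polar coordinates as $J(v,t)\,dt\,dv$.

**Lemma 3** (Petersen–Wei [PW]). *Along each ray, for $0<s\le\ell\le\pi$,*
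$$\int_0^\ell J\le C(\ell/s)^n\int_0^sJ+C\ell^q\int_0^\ell\kappa^pJ.$$
*Letting $s\to0$, the first term on the right may be replaced by $C\ell^n$. In particular $\operatorname{vol}N_x(\sigma(x))\le C$.*

*Proof.* Let $\psi=(J'/J-(n-1)/t)_+$. The Riccati inequality gives $\psi'+\frac{\psi^2}{n-1}+\frac{2\psi}t\le\kappa$ almost everywhere. Hence
$$(\psi^{q-1}J)'\le-\tfrac{q-n}{n-1}\psi^qJ+(q-1)\kappa\psi^{q-2}J.$$
By Hölder's inequality, $D:=\int_0^\ell\psi^qJ\le C\int_0^\ell\kappa^pJ$.

Let $W(t)=\int_0^tJ$. Integrating $(tJ)'\le nJ+t\psi J$ gives $tW'\le nW+tW^{1-1/q}D^{1/q}$. Thus $\big((t^{-n}W)^{1/q}\big)'\le t^{-n/q}D^{1/q}$. Integrate from $s$ to $\ell$. ∎

The next estimate requires neither volume doubling nor noncollapsing. The use of star-shaped sets follows Aubry [Au].

**Lemma 4.** *For $0<s\le1/2$, we have $\operatorname{vol}\{\sigma<s\}\le Cs^q\int_M\kappa^p$.*

*Proof.* Suppose $\sigma(x)<s$, so that $s^n<s^q\int_{N_x(s)}\kappa^p$. Let $k$ be the largest cardinality of a fibre of $N_x(s)\to M$. Let $T$ be the set of $y\in N_x(3s)$ whose fibre contains fewer than $k$ points of norm less than $|y|$. Then $T\supset N_x(s)$, and $T$ has three further properties.

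* It is star-shaped. If $ty$ had $k$ shorter points in its fibre, lifting the rest of the radial geodesic from them would give $k$ shorter points in the fibre of $y$.
* It covers $B(x,s)$ at least $k$ times. Indeed, lifting a path of length less than $2s$ from a maximal fibre gives $k$ preimages in $N_x(3s)$, and the $k$ shortest preimages lie in $T$.
* It covers almost every point of $M$ at most $k$ times. Two different local branches of the norm have different gradients wherever they agree, so ties occur only over a null set.

By Lemma 3,
$$k\operatorname{vol}B(x,s)\le\operatorname{vol}T\le Cs^n+Cs^q\int_T\kappa^p\le C's^q\int_T\kappa^p\le C'ks^q\int_{B(x,3s)}\kappa^p. \tag{7}$$

Now choose a maximal $6s$-separated set $\{x_j\}$ in $\{\sigma<s\}$. Let $D_j$ consist of the points of $B(x_j,6s)$ for which $x_j$ is a nearest centre. These sets cover $\{\sigma<s\}$ and overlap in null sets. Each $D_j$ contains $B(x_j,3s)$ and is star-shaped along minimizing geodesics from $x_j$. Lemma 3 and (7) give
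$$\operatorname{vol}D_j\le C\operatorname{vol}B(x_j,s)+Cs^q\int_{D_j}\kappa^p\le C's^q\int_{D_j}\kappa^p.$$
Sum over $j$. ∎

Finally put $\bar e(x)=\int_{N_x(\sigma(x)/2)}e$. The substitution $v\mapsto-\gamma_v'(t)$ preserves both Liouville measure and $J(v,t)$. Also, $t<\sigma(x)/2$ implies $t<\sigma(\gamma_v(t))$. Therefore
$$\int_M\bar e\le\int_Me(z)\operatorname{vol}N_z(\sigma(z))\,dz\le C\int_Me. \tag{8}$$

## 5. Harmonic charts

An *$r$-chart at $y$* is a system of harmonic coordinates centred at $y$, with range the Euclidean ball $B^n(r)$, such that
$$\tfrac12\delta\le(g_{ab})\le2\delta,\qquad r^{1-n/q}\|\partial g\|_{L^q}\le1.$$

We use standard elliptic estimates [GT] and the following standard compactness theorem ([AC]; [P2, Chapter 10]).

**Compactness.** Let $(N_i,g_i,o_i)$ be pointed $n$-manifolds and $0<R\le\infty$. Suppose that for each $R'<R$ there is $r>0$ such that, for large $i$, the ball $\bar B(o_i,R')$ is compact and all its points have $r$-charts. Then a subsequence of the balls $B(o_i,R)$ converges to a manifold $(Y,g,o)$ in the following sense.

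* $Y=B(o,R)$, its smaller closed balls about $o$ are compact, and it is covered by limits of the charts.
* There are pointed embeddings $\psi_i$ of an exhaustion of $Y$ into $N_i$, whose images eventually contain each $B(o_i,R')$, with $\psi_i^*g_i\to g$ in $C^\alpha_{\rm loc}$ for some $\alpha>0$.

If $g$ is smooth, the $\psi_i$ can be taken smooth.

The next proof adapts that of Anderson and Cheeger [AC]. For integral curvature bounds see also Hiroshima [H].

**Lemma 5.** *There is $c_1(n,p)>0$ such that $N_x(\sigma(x)/2)$ contains a $c_1\sigma(x)$-chart at $0$.*

*Proof.* For $y\in N_x(\sigma(x)/2)$ let $r(y)$ be the supremum of those $r\le\sigma(x)$ for which $N_x$ has an $r$-chart at $y$. Let $d(y)=\sigma(x)/2-|y|$.

Suppose $r(0)/\sigma(x)\to0$ along a sequence of examples. Choose $y$ minimizing $r/d$ up to a factor $2$, and rescale so that $r(y)=1$. Then $d(y)\to\infty$. On $B(y,d(y)/2)$ we have $r\ge1/4$, injectivity radius at least $d(y)$, and $\int\kappa^p\to0$. A subsequence converges to a complete limit $Y$. By Lemma 3, $\operatorname{vol}B(y,R)\le CR^n+o(1)$ for each fixed $R$.

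*The limit is Euclidean.* Fix an orthonormal basis $(e_a)$ at $y$. Let $v$ range over the vectors $e_a$ and $(e_a+e_b)/\sqrt2$, $a<b$. With $\ell=d(y)/4$, put
$$b_v=\operatorname{dist}(\exp_y(-\ell v),\cdot)-\ell.$$
This function is smooth on $B(y,\ell/2)$, with $|\nabla b_v|=1$ and $\nabla b_v(y)=v$. For $h=\Delta b_v$, Bochner's formula gives
$$\langle\nabla h,\nabla b_v\rangle+|\nabla^2b_v|^2\le\kappa,\qquad|\nabla^2b_v|^2\ge h^2/(n-1). \tag{9}$$
Hence
$$\operatorname{div}(|h|^{q-2}h\nabla b_v)\le-\tfrac{q-n}{n-1}|h|^q+(q-1)\kappa|h|^{q-2}.$$
Test with $\phi^q$, where $\phi$ is a cutoff function. Young's inequality gives
$$\int\phi^q|h|^q\le C\int(|\nabla\phi|^q+\phi^q\kappa^p).$$
So $\limsup\int_{B(y,R)}|h|^q\le CR^{n-q}$. Since $R$ is arbitrary, $h\to0$ in $L^q_{\rm loc}$. Testing the first inequality in (9) with a cutoff now gives $\nabla^2b_v\to0$ in $L^2_{\rm loc}$.

In the charts, the $b_v$ are locally bounded in $W^{2,q}$, so they subconverge in $C^1_{\rm loc}$. It follows that $\langle\nabla b_v,\nabla b_w\rangle\to\langle v,w\rangle$ locally uniformly. The limit of $(b_{e_1},\dots,b_{e_n})$ is thus a local isometry from the complete space $Y$ to $\mathbb R^n$, hence an isometry. Under it, $b_v$ tends to the linear function defined by $v$.

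*A larger chart.* Far along the sequence, $(b_{e_a})$ gives coordinates with range $B^n(20)$ in which the metric tends uniformly to $\delta$. Replace these functions by the harmonic functions with the same boundary values. Since $\Delta b_{e_a}\to0$ in $L^q$, the differences tend to $0$ uniformly, and then in $C^1_{\rm loc}$. After recentring, we get harmonic coordinates $\mathbf x$ on $B^n(10)$ with $g_{ab}\to\delta_{ab}$ uniformly and $b_v-v\cdot\mathbf x\to0$ in $C^1$.

Since $g^{ab}\partial_a\partial_b(b_v-v\cdot\mathbf x)=\Delta b_v$, interior estimates give $\partial^2b_v\to0$ in $L^q(B^n(5))$. Differentiating $|\nabla b_v|^2=1$ gives
$$(\partial_cg^{ab})\,\partial_ab_v\,\partial_bb_v\to0\quad\text{in }L^q(B^n(5)).$$
The tensors $v\otimes v$ form a basis of the symmetric matrices, so $\partial g\to0$ in $L^q(B^n(5))$. Thus eventually $r(y)\ge2$, a contradiction. ∎

**Lemma 6.** *Fix $r>0$. Let $g_i$ be metrics on $B^n(r)$ given by $r$-charts in local covers of closed manifolds with $\operatorname{conj}>\pi$. Suppose $\int_{B^n(r)}e\to0$. Then a subsequence converges in $C^\alpha_{\rm loc}$ to a smooth metric of constant curvature $1$.*

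*Proof.* A subsequence converges to some $g$, weakly in $W^{1,q}$ and strongly in $C^\alpha$. By Lemma 1(a), the components of $Z(g_i)$ and of $\operatorname{Ric}(g_i)-(n-1)g_i$ tend to zero when tested against any compactly supported sequence bounded in $L^\infty\cap W^{1,2}$.

In harmonic coordinates,
$$\partial_c(g_i^{cd}\partial_dg_{i,ab})=-2\operatorname{Ric}(g_i)_{ab}+\mathcal Q_{ab}(g_i,\partial g_i), \tag{10}$$
with $\mathcal Q$ quadratic in $\partial g_i$. Test (10) with $\zeta^2(g_i-g)_{ab}$, where $\zeta$ is a cutoff. This test function tends uniformly to zero, so the right side contributes $o(1)$. Ellipticity and weak convergence then give $\partial g_i\to\partial g$ strongly in $L^2_{\rm loc}$.

The curvature tensors therefore converge as distributions. Hence $Z(g)=0$ weakly, and $g$ solves (10) with $\operatorname{Ric}=(n-1)g$. Since $g\in W^{1,q}$ with $q>n$, elliptic bootstrapping shows that $g$ is smooth. ∎

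## 6. The universal cover is almost round

Fix $m\in(n,q)$ with $\theta=\frac{q-m}{2m(q-1)}$. Constants may now depend on $n,p,\Lambda,\theta$.

Consider a sequence $(M_i,g_i)$ satisfying the hypotheses of Theorem A with $\varepsilon_i\to0$. Multiply lengths by $\pi/(\pi-2\varepsilon_i)=1+O(\varepsilon_i)$. This preserves (a) and (b), and by (3) it gives
$$\operatorname{conj}M_i>\pi,\qquad\operatorname{av}_{M_i}e\le C\varepsilon_i.$$
We pass to subsequences freely. Let $g_S$ be the unit round metric, and let $B_R\subset S^n$ be the open $R$-ball about a pole $o$.

**Proposition 7.** *Along a subsequence there are smooth coverings $G_i:S^n\to M_i$ with $G_i^*g_i\to g_S$ uniformly. Moreover $\inf_{M_i}\sigma$ is bounded away from zero.*

*Proof.* **Step 1: base points.** For a function $F\ge0$ on $SM_i$, or on $M_i$, put
$$PF(x)=\int_{S_xM_i}\int_0^\pi F(\gamma_v'(t))\,dt\,dv.$$
Then $\operatorname{av}PF=C(n)\operatorname{av}F$. We claim that, for a constant $A_0$, the points with
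$$\sigma(x)^{-m}+P(\sigma^{-m})(x)\le A_0 \tag{11}$$
make up at least half the volume of $M_i$.

Under (a), Lemma 4 and $m<q$ bound $\operatorname{av}\sigma^{-m}$, and the claim follows.

Under (b), we have $\operatorname{Ric}\le\lambda:=n-1+\pi\Lambda$, as in [TW, Lemma 2.4]. Otherwise $\operatorname{Ric}(\gamma',\gamma')>n-1$ along a geodesic of length $\pi$, which produces conjugate points. Thus $\kappa\le n\lambda-\operatorname{scal}$, and $\operatorname{av}\kappa\le n\lambda$. So $\kappa(x)\le2n\lambda$ on at least half the volume. For such $x$, the Lipschitz function $\kappa$ is uniformly bounded on $B(x,\pi+1)$. Bishop's inequality then bounds $\sigma$ below on $B(x,\pi)$, proving the claim.

By (8) we can choose $x_i$ satisfying (11) and
$$\bar e(x_i)+P\bar e(x_i)+P(\operatorname{tr}Q)(x_i)\to0. \tag{12}$$
Write $N_i=N_{x_i}$. On $N_i$ define the measure $\mu_i=\min\{J,\sin^{n-1}t\}\,dt\,dv$. Then
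$$\mu_i\le\operatorname{vol},\qquad\int\sigma^{-m}d\mu_i\le A_0,\qquad\int\bar e\,d\mu_i\to0. \tag{13}$$

Let $A$ be the Jacobi tensor along a ray with $A(0)=0$ and $A'(0)=I$. Put $B=A'-VA$. By (2),
$$A'=B+VA,\qquad B'=-A+(Q-V^2)A-VB.$$
By (12), $\int_0^\pi(|V|^2+|Q|)\,dt\to0$ in measure as a function of the initial direction. Gronwall's inequality gives $\sup_t|A-\sin t\,I|\to0$ in measure. Since $J=\det A$,
$$\mu_i(N_i(R))\to\operatorname{vol}B_R\qquad(R\le\pi). \tag{14}$$

**Step 2: regular balls converge to round balls.** Call $R<\pi$ *regular* if
$$\liminf_i\ \inf_{N_i(R)}\sigma>0\qquad\text{and}\qquad\int_{N_i(R)}e\to0.$$
By (11) and (12), $R_0=\frac12A_0^{-1/m}$ is regular.

Suppose $R\in[R_0,\pi]$ and all smaller radii are regular. By Lemmas 2, 5 and 6, the balls $N_i(R)$ subconverge to a manifold $Y$ of constant curvature $1$. Its exponential map gives a local isometry $B_R\to Y$ that maps $B_{R'}$ onto $B_Y(o,R')$ for each $R'<R$. By (13) and (14),
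$$\operatorname{vol}B_{R'}=\lim\mu_i(N_i(R'))\le\lim\operatorname{vol}N_i(R')=\operatorname{vol}B_Y(o,R')\le\operatorname{vol}B_{R'}.$$
Equality holds throughout. So the local isometry is injective, and $Y=B_R$. Moreover
$$(\operatorname{vol}-\mu_i)(N_i(R'))\to0.$$
Together with (13), this has two consequences.

**(i)** Every nonempty open set $O\Subset B_R$ contains points $a_i$ with $\bar e(\psi_i(a_i))\to0$.

**(ii)** The functions $\sigma\circ\psi_i$ subconverge locally uniformly to a positive function $\sigma_\infty$, which is $1$-Lipschitz along paths and satisfies $\int_{B_R}\sigma_\infty^{-m}\le A_0$.

Suppose $\sigma_\infty(y)=s\le R_0$. Move $y$ a distance $s/2$ towards $o$, stopping if $o$ is reached. The $s/2$-ball about the new point lies in $B_R$, and $\sigma_\infty\le2s$ on it. So $A_0\ge cs^{n-m}$. Since $m>n$,
$$\sigma_\infty\ge c_0>0\quad\text{on }B_R,\qquad\text{with }c_0\text{ independent of }R. \tag{15}$$

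**Step 3: all radii below $\pi$ are regular.** In Step 2 suppose $R<\pi$, and put $\tau=\min\{c_0,\pi-R\}/20$. Cover $\bar B_{R-\tau}$ by finitely many $\tau/2$-balls centred in it. Choose points in these balls by (i), and call their images $y_{i,l}\in N_i$.

For large $i$, the balls $B(y_{i,l},5\tau)$ cover $N_i(R+\tau)$. Also $\sigma(y_{i,l})\ge19\tau$ and $|y_{i,l}|+5\tau<\pi$. So $\sigma\ge14\tau$ on these balls, and by Lemma 2
$$\int_{B(y_{i,l},5\tau)}e\le\bar e(y_{i,l})\to0.$$
Hence $R+\tau$ is regular.

Iterating and taking a diagonal subsequence makes every $R<\pi$ regular. Step 2 then applies with $R=\pi$. Let $o^*$ be the antipode of $o$. The maps $F_i=\exp_{x_i}\circ\,\psi_i$ satisfy $F_i^*g_i\to g_S$ in $C^\alpha_{\rm loc}(S^n\setminus\{o^*\})$.

**Step 4: filling in the antipode.** Put $r_0=c_1c_0/2$. Fix $\tau>0$ small compared with $r_0$, and let $\mathcal A=\{\tau<d(o^*,\cdot)<4\tau\}$. Since $n\ge3$, the annulus $\mathcal A$ is the union of two open sets with connected intersection, each uniformly bi-Lipschitz to a Euclidean $\tau$-ball.

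By (i), choose $a_i\to a$ in that intersection such that $z_i=F_i(a_i)$ satisfies $\bar e(z_i)\to0$. By (15), $\sigma(z_i)\ge c_0/2$ for large $i$. Project the $r_0$-chart of Lemma 5 at $z_i$ to a local diffeomorphism $\chi_i:B^n(r_0)\to M_i$. By Lemma 6, $\chi_i^*g_i$ subconverges to a smooth metric $g'$ of constant curvature $1$.

Paths from $z_i$ of length less than $r_0/2$ lift through $\chi_i$, as do homotopies through such paths. So $F_i$ lifts on each of the two pieces of $\mathcal A$, and the lifts agree on their connected intersection. Thus
$$F_i=\chi_i\circ f_i\ \text{ on }\mathcal A,\qquad f_i(a_i)=0,\qquad|f_i|\le C(n)\tau.$$

The components of $f_i$ are harmonic for $F_i^*g_i$. By the Schauder estimates in divergence form, $f_i$ subconverges in $C^1_{\rm loc}$ to a smooth local isometry $f:(\mathcal A,g_S)\to(B^n(r_0),g')$.

Both metrics have curvature $1$. So $\hat f=\exp^{g'}_0\circ\,df_a\circ\exp_a^{-1}$ is a local isometry on $B(a,10\tau)\supset B(o^*,4\tau)$. It has the same $1$-jet as $f$ at $a$, and hence equals $f$ on $\mathcal A$.

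Take a cutoff $\zeta$ equal to $1$ on $B(o^*,2\tau)$ and supported in $B(o^*,3\tau)$. Define
$$G_i=\chi_i\circ\big((1-\zeta)f_i+\zeta\hat f\big)\ \text{ on }B(o^*,4\tau),\qquad G_i=F_i\ \text{ elsewhere}.$$
Then $G_i^*g_i\to g_S$ uniformly. For large $i$, $G_i$ is therefore a local diffeomorphism of closed manifolds, hence a covering.

Every point of $M_i$ lies in the image of $\chi_i$ or in $F_i(S^n\setminus B(o^*,4\tau))$. So $\sigma\ge c_0/4$ on $M_i$ for large $i$. ∎

## 7. The invariant round metric and the rate

We use the eigenfunction map familiar from eigenvalue pinching [P1]. Drop the index $i$ and write $g=G_i^*g_i$ on $S^n$. Then $\int_{S^n}e\le C\varepsilon$. Constants below are independent of $i$.

**Eigenfunctions.** By min–max, the first $n+1$ positive eigenvalues $\lambda_j$ of $g$ tend to $n$, and the next tends to $2(n+1)$. Choose corresponding eigenfunctions with $\operatorname{av}(u_ju_k)=\delta_{jk}/(n+1)$. Their span is a sum of full eigenspaces, so the isometries of $g$ act on it orthogonally.

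Moser's estimate bounds $\|u_j\|_\infty$. The charts of Lemma 5 have uniform size and lift to immersed charts in $(S^n,g)$. Boundedly many of their half-size balls cover $S^n$. Interior estimates therefore give
$$\|\nabla u_j\|_\infty+\|\nabla^2u_j\|_q\le C. \tag{16}$$

Put $H_j=\nabla^2u_j+u_jg$. Bochner's formula gives
$$\int|H_j|^2=(\lambda_j-1)(\lambda_j-n)\int u_j^2+\int\big((n-1)g-\operatorname{Ric}\big)(\nabla u_j,\nabla u_j). \tag{17}$$
By Lemma 1(a) and (16), the last integral is $O(\sqrt\varepsilon)$. So $H_j\to0$ in $L^2$, and by interpolation
$$\eta:=\sum_j\big(\|H_j\|_m+|\lambda_j-n|\big)\to0.$$

**The metric $g_0$.** The function $\Theta_{jk}=\langle\nabla u_j,\nabla u_k\rangle+u_ju_k$ has gradient $H_j\nabla u_k+H_k\nabla u_j$ and average $\frac{\lambda_j+1}{n+1}\delta_{jk}$. Since $m>n$, Morrey's inequality gives $\Theta=I+O(\eta)$ uniformly.

Let $\Phi=(u_1,\dots,u_{n+1})$. For an orthonormal frame $(e_a)$, the square matrix $\mathsf M$ with columns $d\Phi(e_1),\dots,d\Phi(e_n),\Phi$ satisfies $\mathsf M\mathsf M^T=\Theta$. Hence $\mathsf M^T\mathsf M=I+O(\eta)$, that is,
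$$|\Phi|^2=1+O(\eta),\qquad\Phi\cdot d\Phi=O(\eta),\qquad d\Phi\cdot d\Phi=g+O(\eta).$$
So $\Phi/|\Phi|:S^n\to S^n$ is a local diffeomorphism, and hence a diffeomorphism. The metric
$$g_0=(\Phi/|\Phi|)^*g_S=|\Phi|^{-2}\,d\Phi\cdot d\Phi-|\Phi|^{-4}(\Phi\cdot d\Phi)^2$$
is round and invariant under all isometries of $g$. These include the deck transformations and the lifts of isometries of $M$. Thus $g_0$ descends to an invariant metric on $M$.

Differentiating the formula for $g_0$ and using $\nabla^2u_j=H_j-u_jg$ gives $|\nabla g_0|\le C(\eta+\sum|H_j|)$. If $\Gamma$ is the difference of the two Levi-Civita connections, then
$$\|g-g_0\|_\infty+\|\Gamma\|_m\le C\eta. \tag{18}$$

**The rate.** For a symmetric tensor $H$ put $(DH)_{abc}=\nabla_aH_{bc}-\nabla_bH_{ac}$. Write $D_0$ and $\operatorname{tr}_0$ for the operators of $g_0$. On the unit sphere, commuting derivatives gives
$$(\Delta-n)H=\nabla*D_0H+\nabla^2\operatorname{tr}_0H-(\operatorname{tr}_0H)\,g_0.$$
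Here the derivatives are those of $g_0$, and $*$ denotes a sum of contractions. The operator $\Delta-n:W^{2,m}\to L^m$ on tensors is invertible. By duality, with $m'=m/(m-1)$,
$$\|H\|_{m'}\le C\big(\|D_0H\|_{W^{-1,m'}(g_0)}+\|\operatorname{tr}_0H\|_{m'}\big). \tag{19}$$

For $H_j$, the Ricci identity gives $DH_j=Z*\nabla u_j$. So
$$D_0H_j=Z*\nabla u_j+\Gamma*H_j.$$
Pair this with a tensor $\xi$ of $W^{1,m}(g_0)$ norm at most $1$. Such a tensor is uniformly bounded. By (16) and (18), the tensor $\xi\otimes\nabla u_j\cdot(d\mathrm{vol}_{g_0}/d\mathrm{vol}_g)$ is bounded in $L^\infty\cap W^{1,2}(g)$. Lemma 1(a) and Hölder's inequality give
$$\|D_0H_j\|_{W^{-1,m'}}\le C\sqrt\varepsilon+C\eta\|H_j\|_{m'}.$$

Next, $\operatorname{tr}_0H_j=(n-\lambda_j)u_j+O(\eta|H_j|)$. By (17) and $\|H_j\|_2^2\le\|H_j\|_m\|H_j\|_{m'}$,
$$|\lambda_j-n|\le C\sqrt\varepsilon+C\eta\|H_j\|_{m'}.$$
Insert these bounds in (19). Since $\eta\to0$, the terms containing $\eta$ can be absorbed, and
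$$\|H_j\|_{m'}+|\lambda_j-n|\le C\sqrt\varepsilon.$$
By the choice of $m$,
$$\|H_j\|_m\le\|H_j\|_1^{2\theta}\|H_j\|_q^{1-2\theta}\le C\varepsilon^\theta.$$
Thus $\eta\le C\varepsilon^\theta$, and (18) gives $\|g-g_0\|_\infty\le C\varepsilon^\theta$.

**Proof of Theorem A.** If the theorem failed, there would be a counterexample $M_i$ for $(\varepsilon_0,C)=(1/i,i)$, for every $i$. Along a subsequence we have constructed invariant metrics of curvature $1$ within $C\varepsilon_i^\theta$ of $g_i$, with $C$ independent of $i$. Undoing the rescaling costs only $O(\varepsilon_i)$. This is a contradiction. ∎

**Proof of the Corollary.** Part 1 is Theorem A with $\kappa=0$.

For part 2, rescale as in §6. We have $\sigma\equiv1$, so Lemma 5 and elliptic regularity for the Einstein equation give $|Z|+|\nabla Z|\le C(n)$. Lemma 1(a) with $T=Z$ gives $\operatorname{av}|Z|^2\le C\sqrt\varepsilon$. By Myers and Bishop–Gromov, each ball of radius $r\le1$ contains a fraction at least $c(n)r^n$ of the volume. Hence $\sup|Z|\to0$ as $\varepsilon\to0$, and the curvature operator is positive for small $\varepsilon$. A closed Einstein manifold with positive curvature operator has constant curvature [T].

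For part 3, a space form of curvature $1$ that is not simply connected has a noncontractible loop of length at most $\pi$. This would force $\operatorname{inj}(M,g)\le(1+C\varepsilon^\theta)\pi/2<\pi-\varepsilon$. ∎
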